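\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title{A short proof of logarithmic partial regularity\\ for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

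\begin{abstract}
We give a short proof of the theorem of Lei and Ren that the singular set of a suitable weak solution to the Navier-Stokes equations has zero parabolic Hausdorff measure for the gauge $r|\ln r|$. At a singular point the velocity gradient concentrates at a positive proportion of scales, while the grid boxes in which it concentrates have finite total side length. These two facts imply the theorem, and extend it to larger gauges such as $r|\ln r|\ln|\ln r|$. They also give the intervals of regularity of Lei and Ren, with a better bound on their length. The only result taken from Navier-Stokes theory is the classical $\e$-regularity criterion at one scale.
\end{abstract}

\section{Introduction}

This paper concerns the singular set of weak solutions to the Navier-Stokes system
\begin{equation}\tag{NS}\label{eq-NS}
\partial_t v-\Delta v+(v\cdot\nabla)v+\nabla p=0,\qquad \nabla\cdot v=0
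\end{equation}
for a velocity $v$ and a pressure $p$ in three space dimensions. The system is preserved by translations and by the scaling
\begin{equation}\label{eq-scaling}
(v,p)\longmapsto\big(\lambda v(\lambda x,\lambda^2t),\ \lambda^2p(\lambda x,\lambda^2t)\big),\qquad\lambda>0.
\end{equation}

Weak solutions of finite energy go back to Leray \cite{Leray} and Hopf \cite{Hopf}. Scheffer \cite{Scheffer} obtained bounds on their spacetime singular sets from a local form of the energy inequality. Caffarelli, Kohn and Nirenberg \cite{CKN} then proved that the singular set of a suitable weak solution is null for the one-dimensional parabolic Hausdorff measure. Other proofs can be found in \cite{Lin,LS,Vasseur,Wang}.

We use the following terminology. For $w=(x,t)$, let $Q(r,w)=B(r,x)\times(t-r^2,t)$, where $B(r,x)$ is the open ball of radius $r$ about $x$. The centre is omitted when it is the origin.

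\begin{definition}
A \emph{local suitable weak solution} in $Q(1)$ is a distributional solution $(v,p)$ of \eqref{eq-NS} with $v\in L^\infty_tL^2_x$, $\nabla v\in L^2$ and $p\in L^{3/2}$ on $Q(1)$, such that
\begin{multline}\label{eq-lei}
\int_{B(1)\times\{T\}}|v|^2\phi\,dx+2\int_{-1}^T\!\int_{B(1)}|\nabla v|^2\phi\,dxdt\\
\le\int_{-1}^T\!\int_{B(1)}\Big[|v|^2(\partial_t\phi+\Delta\phi)+(|v|^2+2p)\,v\cdot\nabla\phi\Big]dxdt
\end{multline}
for all nonnegative $\phi\in C_0^\infty(Q(1))$ and almost all $T\in(-1,0)$.
\end{definition}

\begin{definition}
A point $w\in B(1)\times(-1,0]$ is \emph{regular} if $v$ is bounded and H\"older continuous in some $Q(r,w)$. The remaining points of $B(1)\times(-1,0]$ form the \emph{singular set} $\cS[v]$.
\end{definition}

\begin{definition}
Given $f\colon[0,1)\to[0,\infty)$ with $f(0)=0$, and $S\subset\R^3\times\R$, put
\[
\cP^f_\delta(S)=\inf\Big\{\sum_i f(r_i):\ S\subset\bigcup_iQ(r_i,w_i),\ 0\le r_i\le\delta\Big\},
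\]
the infimum being over countable covers. The \emph{parabolic $f$-Hausdorff measure} of $S$ is $\cP^f(S)=\lim_{\delta\to0+}\cP^f_\delta(S)$.
\end{definition}

For a local suitable weak solution in $Q(1)$, both
\[
\cG=\int_{Q(1)}\big(|v|^3+|p|^{3/2}\big)\,dxdt\qquad\text{and}\qquad\cH=\int_{Q(1)}|\nabla v|^2\,dxdt
\]
are finite. We rely on one classical result, for which see \cite{CKN,Lin,LS} and, in the form stated here, \cite[Lemma 2.2]{ESS}.

\begin{theorem}[$\e$-regularity]\label{thm-ereg}
There is an absolute constant $\e_*>0$ with the following property. If a local suitable weak solution in $Q(1)$ has $\cG\le\e_*$, then $v$ is H\"older continuous on $\overline{Q(1/2)}$, and $|\nabla_x^mv|\le C_m$ in $Q(1/2)$ for every $m\ge0$, where $C_m$ depends only on $m$.
\end{theorem}

The theorem of \cite{CKN} says that $\cP^f(\cS[v])=0$ for $f(r)=r$. Choe and Lewis \cite{CL} were the first to gain a logarithm: they allowed $f(r)=r|\ln r|^\alpha$ with $\alpha<\frac3{44}$. The range was enlarged to $\alpha<\frac16$ by Choe and Yang \cite{CY}, to $\alpha<\frac{27}{113}$ by Ren, Wang and Wu \cite{RWW}, and to $\alpha<\frac4{11}$ by Wang, Wu and Zhou \cite{WWZ}. Lei and Ren \cite[Theorem A]{LR} reached $\alpha=1$ by a different method, and remarked that a further factor $\ln\ln|\ln r|$ is admissible. We know of no other proof of their theorem.

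\subsection{Main results}

The main theorem of \cite{LR} is the case $\psi(s)=s$ of the following statement.

\begin{mainthm}[logarithmic partial regularity]\label{thm-A}
Let $(v,p)$ be a local suitable weak solution in $Q(1)$. Then $\cP^f(\cS[v])=0$ for $f(r)=r|\ln r|$. More generally, this holds for $f(r)=r\,\psi(|\ln r|)$ (with $f(0)=0$) whenever $\psi\colon(0,\infty)\to(0,\infty)$ is nondecreasing and
\begin{equation}\label{eq-div}
\int_1^\infty\frac{ds}{\psi(s)}=\infty.
\end{equation}
\end{mainthm}

The general case costs nothing extra. For example, $\psi(s)=s\ln(e+s)$ gives a gauge comparable to $r|\ln r|\ln|\ln r|$.

Here is the idea. Fix a small $\theta$ and consider nested parabolic grids of sides $\theta^k$. Call a box \emph{heavy} if the scale-invariant integral of $|\nabla v|^{9/5}$ around it exceeds a fixed threshold. We follow the quantity in Theorem \ref{thm-ereg} from one scale to the next at a singular point. It is at least halved at a box that is not heavy, and at a heavy box it grows at most by the trivial factor $\theta^{-2}$. It can never drop below $\e_*$, so a positive proportion of the boxes containing the point are heavy. On the other hand, since $\frac95<2$, the side lengths of \emph{all} heavy boxes have a finite sum. Down to scale $r$, the heavy boxes thus cover the singular set about $|\ln r|$ times at bounded total cost, and the cheapest of these covers gains the logarithm.

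The proof in \cite{LR} first splits $\cS[v]$ according to the growth of $r^{-1}\int_{Q(r,w)}|\nabla v|^2$. It runs one iteration to bound the other scale-invariant quantities, and a second one, based on a refined energy estimate, to get a quantitative regularity criterion. It then builds Vitali covers $U_k$ at scales near $k^{-\gamma k}$, estimates the overlap of consecutive covers, and applies the pigeonhole principle to the dissipation in $U_k\setminus U_{k+1}$. Our argument has one iteration of one quantity, and needs no splitting, no growth estimate and no comparison of covers. Two changes make this possible. We count the bad scales instead of locating one in each long range of scales. We also share the dissipation among the scales according to the \emph{size} of $|\nabla v|$ instead of by position.

Several ingredients are borrowed. The decay estimate (Lemma \ref{lem-decay}) is of the kind used in \cite{Lin,LS}. Its interpolation inequality with exponent $\frac95$ appears in \cite{LR}, and the use of that exponent goes back to \cite{CL}. Gaining the logarithm by applying the pigeonhole principle to a convergent series is the idea of \cite{LR}. The truncation in Lemma \ref{lem-pack} is the one in the usual proof of the Hardy-Littlewood maximal theorem \cite[Chapter I]{Stein}, and sorting boxes by their number of selected ancestors is a standard stopping-time device. Counting good and bad scales at a point is familiar from mean porosity \cite{KR} and quantitative stratification \cite{CN}. For Navier-Stokes type equations, bad dyadic cubes were used in \cite{KP}, and a different count of bad scales, under an a priori critical bound, appears in \cite{Yu}.

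The same three lemmas give the second general result of \cite{LR}.

\begin{mainthm}[interval of regularity]\label{thm-B}
For $0<\rho<1$ and $-1<a<b<1$ there is a constant $M=M(\rho,a,b)>0$ such that the following holds. Let $(v,p)$ be a local suitable weak solution in $Q(1)$, and set
\[
h=e^{-M\min\{\cH,\cG\}}\,(\cG+2)^{-M}.
\]
Then $(a,b)$ contains an interval $(z_1,z_2)$ of length at least $h$ such that every point in the closure of $\cI=\{(x,t)\in Q(\rho):z_1<x_3<z_2\}$ is regular, and
\[
\|\nabla_x^mv\|_{L^\infty(\cI)}\le C_m\,h^{-m-1}\qquad\text{for all }m\ge0.
\]
\end{mainthm}

\begin{remark}
In \cite[Theorem B]{LR} the length is $h_1=(\cG+2)^{-M_1(\min\{\cH,\cG\}+1)}$. Since $h\ge h_1$ for $M_1=M/\ln2$, that theorem follows from Theorem \ref{thm-B}. We do not revisit its applications to axially symmetric flows in \cite{LR}.
\end{remark}

\subsection{Organization}

Section \ref{sec-pre} contains the decay estimate and the bound on heavy boxes. Theorem \ref{thm-A} is proved in Section \ref{sec-A}, and Theorem \ref{thm-B} in Section \ref{sec-B}.

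\section{Preliminaries}\label{sec-pre}

\subsection{Notations}

Throughout, $(v,p)$ is a local suitable weak solution in $Q(1)$. The notation $X\lesssim Y$ means $X\le CY$, where $C$ is absolute unless a subscript shows a dependence. Integrals are taken with respect to Lebesgue measure, and repeated indices are summed. For $Q(r,w)\subset Q(1)$, define
\[
G(r,w)=r^{-2}\int_{Q(r,w)}\big(|v|^3+|p|^{3/2}\big),\qquad
Y(r,w)=r^{-7/5}\int_{Q(r,w)}|\nabla v|^{9/5}.
\]
Both are invariant under \eqref{eq-scaling}. In particular, by Theorem \ref{thm-ereg},
\begin{equation}\label{eq-sing}
G(r,w)>\e_*\qquad\text{whenever }w\in\cS[v]\text{ and }Q(r,w)\subset Q(1).
\end{equation}

The local energy inequality is needed only in its crudest form. Inserting a cut-off function in \eqref{eq-lei} and using Young's inequality, we get for $0<R<1$
\begin{equation}\label{eq-energy}
\esssup_{-R^2<t<0}\int_{B(R)}|v|^2+\int_{Q(R)}|\nabla v|^2
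\lesssim_R\int_{Q(1)}\big(|v|^2+|v|^3+|p||v|\big)\lesssim\cG+1.
\end{equation}

\subsection{Decay of a scale-invariant quantity}

\begin{lemma}\label{lem-decay}
There is an absolute constant $\theta\in\{\frac12,\frac13,\frac14,\dots\}$ such that, for every $Q(r,w)\subset Q(1)$,
\[
G(r,w)>\e_*\ \text{ and }\ Y(r,w)\le\theta^3\quad\Longrightarrow\quad G(\theta r,w)\le\tfrac12G(r,w).
\]
\end{lemma}

\begin{proof}
By translation and scaling we may take $w=0$ and $r=1$, so that $G(1)=\cG>\e_*$. Write $B=B(\frac12)$ and $Q=Q(\frac12)$. Let $\bar v(t)$ be the mean of $v(\cdot,t)$ over $B$, and let $u=v-\bar v$. For almost every $t\in(-\frac14,0)$, the H\"older and Poincar\'e-Sobolev inequalities give
\[
\int_B|u|^3\le\Big(\int_B|u|^2\Big)^{3/5}\Big(\int_B|u|^{9/2}\Big)^{2/5}
\lesssim\Big(\int_B|v|^2\Big)^{3/5}\int_B|\nabla v|^{9/5}.
\]
Integrating in time, and using \eqref{eq-energy} and $\cG>\e_*$, we find
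\begin{equation}\label{eq-u}
\int_Q|u|^3\lesssim(\cG+1)^{3/5}\,Y(1)\lesssim\cG\,Y(1).
\end{equation}

Since $\bar v$ is constant in space and $\nabla\cdot u=0$, the divergence of \eqref{eq-NS} reads $-\Delta p=\partial_i\partial_j(u_iu_j)$ in $B$, for almost every $t$. Hence $p=p_1+p_2$, where $p_1=\partial_i\partial_j(-\Delta)^{-1}(u_iu_j\mathbf 1_B)$ and $p_2$ is harmonic in $B$. By the Calder\'on-Zygmund inequality, $\int_Q|p_1|^{3/2}\lesssim\int_Q|u|^3$.

The function $\Phi=|\bar v|^3+|p_2|^{3/2}$ is subharmonic in $x\in B$. So, for $0<\theta\le\frac12$, its mean over $B(\theta)$ is at most its mean over $B$, and
\[
\int_{Q(\theta)}\Phi\le(2\theta)^3\int_Q\Phi\lesssim\theta^3\Big(\cG+\int_Q|u|^3\Big).
\]
As $|v|^3+|p|^{3/2}\lesssim\Phi+|u|^3+|p_1|^{3/2}$, it follows that $\theta^2G(\theta)\lesssim\theta^3\cG+\int_Q|u|^3$. By \eqref{eq-u},
\[
G(\theta)\le C_0\big(\theta+\theta^{-2}\,Y(1)\big)\,\cG
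\]
with an absolute constant $C_0$. It remains to choose $\theta$ with $2C_0\theta\le\frac12$.
\end{proof}

From now on $\theta$ is this constant, and $r_k=\theta^k$ for $k\ge0$.

\subsection{A packing lemma}

A \emph{box of generation} $k\ge0$ is a set
\[
I=\prod_{i=1}^3\big[\nu_ir_k,(\nu_i+1)r_k\big)\times\big[\nu_0r_k^2,(\nu_0+1)r_k^2\big),\qquad\nu\in\mathbb Z^4,
\]
and its side is $r(I)=r_k$. The boxes of one generation partition $\R^3\times\R$. These partitions are nested, because $1/\theta$ is an integer. Let $I^*$ be the union of $I$ and its $80$ neighbours of the same generation. Then $|I^*|=81r_k^5$, each point lies in $81$ of the sets $I^*$ of a given generation, and $Q(r_k,w)\subset I^*$ for all $w\in I$.

Given a nonnegative $g\in L^2(\R^3\times\R)$, we call $I$ \emph{heavy} if
\[
\int_{I^*}g^{9/5}>\theta^3\,r(I)^{7/5}.
\]

\begin{lemma}\label{lem-pack}
The heavy boxes of all generations together satisfy
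\[
\sum_{I\ \mathrm{heavy}}r(I)\lesssim\int g^2.
\]
\end{lemma}

\begin{proof}
Define $\eta>0$ by $81\eta^{9/5}=\frac12\theta^3$, and let $I$ be a heavy box of generation $k$. The part of $I^*$ where $g\le\eta r_k^{-2}$ contributes at most $81r_k^5(\eta r_k^{-2})^{9/5}=\frac12\theta^3r_k^{7/5}$ to $\int_{I^*}g^{9/5}$. The rest contributes more than this, so
\[
r(I)\le2\theta^{-3}\,r_k^{-2/5}\int_{I^*\cap\{g>\eta r_k^{-2}\}}g^{9/5}.
\]
Summing over the heavy boxes of generation $k$, and then over $k$, gives
\[
\sum_{I\ \mathrm{heavy}}r(I)\lesssim\int g^{9/5}\sum_{k:\ r_k^{-2}<g/\eta}r_k^{-2/5}\lesssim\int g^{9/5}\,g^{1/5}.
\]
In the last step, the inner sum is geometric and its largest term is less than $(g/\eta)^{1/5}$.
\end{proof}

\section{Logarithmic partial regularity}\label{sec-A}

We apply the above to $g=|\nabla v|\mathbf 1_{Q(R)}$, where $0<R\le1$. Let $N_n(w)$ be the number of heavy boxes of generation at most $n$ that contain $w$, and put $K=\log_2(2\theta^{-2})>1$.

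\begin{lemma}\label{lem-count}
Let $0\le l\le n$ and $Q(r_l,w)\subset Q(R)$. If $G(r_k,w)>\e_*$ for all $l\le k\le n$, then
\[
n\le K\big(N_n(w)+l\big)+\log_2(\cG/\e_*).
\]
\end{lemma}

\begin{proof}
Let $l\le k<n$, and let $I$ be the box of generation $k$ containing $w$. If $I$ is not heavy, then $Y(r_k,w)\le\theta^3$, so $G(r_{k+1},w)\le\frac12G(r_k,w)$ by Lemma \ref{lem-decay}. If $I$ is heavy, the definition of $G$ still gives
\[
G(r_{k+1},w)\le\theta^{-2}G(r_k,w)=2^K\cdot\tfrac12G(r_k,w).
\]
Starting from $G(r_l,w)\le\theta^{-2l}\cG=2^{Kl-l}\cG$, we arrive at
\[
\e_*<G(r_n,w)\le2^{K(N_n(w)+l)-n}\,\cG.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-A}]
Take $R=1$. The \emph{rank} of a heavy box is the number of heavy boxes containing it, itself included. A box of rank $j$ has generation at least $j-1$. Let $\cF_j$ be the family of heavy boxes of rank $j$ and generation at most $2Kj$.

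\textbf{Step 1.} \emph{Each $w\in\cS[v]$ lies in a box of $\cF_j$ for all large $j$.} Choose $l$ with $Q(r_l,w)\subset Q(1)$. By \eqref{eq-sing} and Lemma \ref{lem-count}, there is a constant $C_w$ such that
\begin{equation}\label{eq-density}
n\le KN_n(w)+C_w\qquad\text{for all }n\ge l.
\end{equation}
So infinitely many heavy boxes contain $w$. They form a decreasing chain, whose $j$-th member has rank $j$. The generation $n$ of that member satisfies $n\ge j-1$ and $N_n(w)=j$. For large $j$, \eqref{eq-density} then gives $n\le Kj+C_w\le2Kj$.

\textbf{Step 2.} \emph{Some of the families $\cF_j$ are cheap.} Put $s_j=\sum_{I\in\cF_j}r(I)$ and $\Lambda=2K|\ln\theta|$. No box belongs to two families, so $\sum_js_j<\infty$ by Lemma \ref{lem-pack}. But $\sum_j1/\psi(\Lambda j)=\infty$, by \eqref{eq-div} and the integral test. Therefore
\[
\liminf_{j\to\infty}\ \psi(\Lambda j)\,s_j=0.
\]
Given $0<\delta<1$, we can thus choose $j_1<j_2<\cdots$ with $2\theta^{j_1-1}\le\delta$ and $\psi(\Lambda j_i)s_{j_i}\le2^{-i}\delta$.

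By Step 1, the boxes of $\bigcup_i\cF_{j_i}$ cover $\cS[v]$. Each $I\in\cF_{j_i}$ lies in a cylinder of radius $2r(I)\le\delta$, and $|\ln(2r(I))|\le|\ln r(I)|\le\Lambda j_i$. Since $\psi$ is nondecreasing,
\[
\cP^f_\delta(\cS[v])\le\sum_i\sum_{I\in\cF_{j_i}}f\big(2r(I)\big)\le2\sum_i\psi(\Lambda j_i)\,s_{j_i}\le2\delta.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

\section{Interval of regularity}\label{sec-B}

\begin{proof}[Proof of Theorem \ref{thm-B}]
In this proof $C$ denotes constants depending only on $\rho,a,b$. Let $d=\frac13\min\{1-\rho,\,b-a\}$, let $l$ be the least integer with $r_l\le d$, and take $R=\rho+2d<1$ in the definition of $g$. Write $\mu=\min\{\cH,\cG\}$. By \eqref{eq-energy}, $\int g^2\le C(\mu+1)$.

Let $N(z)$ be the number of heavy boxes that meet the hyperplane $\{x_3=z\}$. By Lemma \ref{lem-pack},
\[
\int_\R N(z)\,dz=\sum_{I\ \mathrm{heavy}}r(I)\le C(\mu+1).
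\]
So we can fix $z$ in the middle third of $(a,b)$ with $N(z)\le C(\mu+1)$. Let $n$ be the least integer such that
\[
n>K\big(N(z)+l\big)+\log_2(1+\cG/\e_*).
\]
Then $l<n\le C\big(\mu+\ln(\cG+2)\big)$, and hence $\frac12r_n\ge h$ if $M$ is large enough. We take
\[
(z_1,z_2)=\big(z-\tfrac14r_n,\ z+\tfrac14r_n\big)\subset(a,b).
\]

Given $w'=(x,t)\in\overline{\cI}$, put $w=(x_1,x_2,z,t)$. Then $Q(r_l,w)\subset Q(R)$ and $N_n(w)\le N(z)$. By the choice of $n$, the conclusion of Lemma \ref{lem-count} fails at $w$. Hence $G(r_k,w)\le\e_*$ for some $l\le k\le n$. Theorem \ref{thm-ereg}, rescaled, shows that $v$ is bounded and H\"older continuous in $Q(\frac12r_k,w)\supset Q(\frac14r_n,w')$, with
\[
|\nabla_x^mv|\le C_m\,r_k^{-m-1}\le C_m\,h^{-m-1}
\]
there. Thus $w'$ is regular. The cylinders $Q(\frac14r_n,w')$ with $w'\in\overline{\cI}$ cover the open set $\cI$, so the estimates hold throughout $\cI$.
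\end{proof}

\begin{thebibliography}{99}

\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, Partial regularity of suitable weak solutions of the Navier-Stokes equations, \emph{Comm. Pure Appl. Math.} 35 (1982), 771--831.

\bibitem{CN} J. Cheeger and A. Naber, Lower bounds on Ricci curvature and quantitative behavior of singular sets, \emph{Invent. Math.} 191 (2013), 321--339.

\bibitem{CL} H. J. Choe and J. L. Lewis, On the singular set in the Navier-Stokes equations, \emph{J. Funct. Anal.} 175 (2000), 348--369.

\bibitem{CY} H. J. Choe and M. Yang, Hausdorff measure of the singular set in the incompressible magnetohydrodynamic equations, \emph{Comm. Math. Phys.} 336 (2015), 171--198.

\bibitem{ESS} L. Escauriaza, G. Seregin and V. \v{S}ver\'ak, $L_{3,\infty}$-solutions of the Navier-Stokes equations and backward uniqueness, \emph{Russian Math. Surveys} 58 (2003), 211--250.

\bibitem{Hopf} E. Hopf, \"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen, \emph{Math. Nachr.} 4 (1951), 213--231.

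\bibitem{KP} N. H. Katz and N. Pavlovi\'c, A cheap Caffarelli-Kohn-Nirenberg inequality for the Navier-Stokes equation with hyper-dissipation, \emph{Geom. Funct. Anal.} 12 (2002), 355--379.

\bibitem{KR} P. Koskela and S. Rohde, Hausdorff dimension and mean porosity, \emph{Math. Ann.} 309 (1997), 593--609.

\bibitem{LS} O. A. Ladyzhenskaya and G. A. Seregin, On partial regularity of suitable weak solutions to the three-dimensional Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 1 (1999), 356--387.

\bibitem{LR} Z. Lei and X. Ren, Quantitative partial regularity of the Navier-Stokes equations and applications, \emph{Adv. Math.} 445 (2024), 109654. Our comparisons refer to the October 2022 version, arXiv:2210.01783.

\bibitem{Leray} J. Leray, Sur le mouvement d'un liquide visqueux emplissant l'espace, \emph{Acta Math.} 63 (1934), 193--248.

\bibitem{Lin} F.-H. Lin, A new proof of the Caffarelli-Kohn-Nirenberg theorem, \emph{Comm. Pure Appl. Math.} 51 (1998), 241--257.

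\bibitem{RWW} W. Ren, Y. Wang and G. Wu, Remarks on the singular set of suitable weak solutions to the 3D Navier-Stokes equations, arXiv:1709.01319.

\bibitem{Scheffer} V. Scheffer, Hausdorff measure and the Navier-Stokes equations, \emph{Comm. Math. Phys.} 55 (1977), 97--112.

\bibitem{Stein} E. M. Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{Vasseur} A. Vasseur, A new proof of partial regularity of solutions to Navier-Stokes equations, \emph{NoDEA Nonlinear Differential Equations Appl.} 14 (2007), 753--785.

\bibitem{Wang} L. Wang, Partial regularity for Navier-Stokes equations, \emph{J. Math. Fluid Mech.} 27 (2025), article 26.

\bibitem{WWZ} Y. Wang, G. Wu and D. Zhou, A regularity criterion at one scale without pressure for suitable weak solutions to the Navier-Stokes equations, arXiv:1811.09927.

\bibitem{Yu} R. Yu, Finite-chain CKN-bad scale counting for Navier-Stokes: standard PDE closure and canonical detector realization, arXiv:2606.21783.

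\end{thebibliography}

\end{document}
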